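\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B_n}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\tf}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf How many derivatives of the Berezin transform detect boundedness and compactness: a criterion for Toeplitz operators with $L^1$ symbols}
\author{Claude}
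\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\ge1$, $\gamma>-1$ and $1<p<\infty$, we characterize the symbols $f\in L^1(\B,dv_\gamma)$ whose Toeplitz operators are bounded, or compact, on $A^p_\gamma(\B)$. It is enough to test the operator, at each point $a$, on the derivatives of the reproducing kernel at $a$ of order at most $\log^{2+\eps}(e/(1-|a|^2))$. This answers, for integrable symbols, the boundedness and compactness problems of Per\"al\"a, Taskinen and Virtanen. The order can be adapted to the size of the symbol. For bounded symbols it is zero, and one recovers the Axler--Zheng criterion. On $A^2_\gamma$ the exponent $2$ is shown to be sharp. As a consequence, the reproducing kernel thesis holds for all integrable symbols up to the $(n+\eps)$th power of a logarithm, and the exponent $n$ is also sharp.
\end{abstract}

\section{Introduction}

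When the symbol is nonnegative or bounded, a single scalar function, the Berezin transform, decides whether a Toeplitz operator on a Bergman space is bounded and whether it is compact. Finding necessary and sufficient conditions for general symbols is a basic problem of the subject \cite[Problems~1 and~3]{PTVproblems}. Looi recently showed that the Berezin transform is not enough: there is a bounded, noncompact Toeplitz operator with integrable symbol whose transform vanishes at the boundary \cite{Looi}. Since the transform determines the operator, the missing information is carried by its derivatives. One may ask how many of them are needed.

We show that a power of a logarithm is enough, and we find the power. The resulting criterion applies to every integrable symbol. It requires no positivity, no oscillation condition and no prior knowledge that the operator is bounded.

Fix $n\ge1$ and $\gamma>-1$, and put
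\[
N=n+1+\gamma,\qquad \delta_z=\delta(z)=1-|z|^2 .
\]
Let $dv_\gamma=c_\gamma\delta^\gamma dv$ be normalized to have mass one on the unit ball $\B$. We write $\norm{\cdot}_p$ for the norm of $L^p(dv_\gamma)$ and $A^p_\gamma$ for its holomorphic subspace. Throughout, $1<p<\infty$ and $q=p/(p-1)$. The reproducing kernel is $K_a(z)=(1-\inner za)^{-N}$, and $k_a=\delta_a^{N/2}K_a$. For $f\in L^1(dv_\gamma)$ and $u,v\in H^\infty(\B)$ set
\[
\tf_f(u,v)=\int_{\B}fu\bar v\,dv_\gamma,\qquad B(f)(a)=\tf_f(k_a,k_a).
\]
We say that $T_f$ is bounded on $A^p_\gamma$ if $|\tf_f(u,v)|\le C\norm u_p\norm v_q$ for all holomorphic polynomials $u,v$. By dilation, the inequality then holds on $H^\infty$. Since $(A^p_\gamma)^*=A^q_\gamma$, the form is then given by a unique bounded operator $T_f$.

The test spaces are
\[
\E(a,D)=\operatorname{span}\{\partial_{\bar a}^{\alpha}K_a:|\alpha|\le D\},
\]
and the test quantity is
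\[
\tau_f(a,D)=\sup\bigl\{|\tf_f(u,v)|:\ u,v\in\E(a,D),\ \norm u_p\le1,\ \norm v_q\le1\bigr\}.
\]
Thus $\tau_f(a,0)$ is comparable to $|B(f)(a)|$. Let $(e_\alpha)$ be the orthonormal monomials of $A^2_\gamma$, and let $\varphi_a$ be the involution of $\B$ exchanging $0$ and $a$. For $p=2$, the number $\tau_f(a,D)$ is the norm of the finite matrix
\begin{equation}\label{eq:matrix}
\Bigl(\int_{\B}(f\circ\varphi_a)\,e_\alpha\overline{e_\beta}\,dv_\gamma\Bigr)_{|\alpha|,|\beta|\le D}.
\end{equation}
Its entries are the normalized Taylor coefficients at $0$ of $\delta^{-N}B(f)\circ\varphi_a$.

A function $D:\B\to\mathbb N_0$ is \emph{admissible for $f$} if, for some $\eps>0$ and $C\ge e$,
\begin{equation}\label{eq:admissible}
\begin{aligned}
D(a)&\le C\log^C(e/\delta_a)&&\text{for all }a,\\
D(a)&\ge\bigl(\log B(|f|)(a)\bigr)^{2+\eps}&&\text{whenever }B(|f|)(a)\ge C.
\end{aligned}
\end{equation}
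Since $B(|f|)\le(4/\delta)^N\norm f_1$, for each $\eps>0$ the function
\[
D(a)=\bigl\lfloor\log^{2+\eps}(e/\delta_a)\bigr\rfloor
\]
is admissible for \emph{every} integrable symbol.

\begin{theorem}\label{thm:main}
Let $f\in L^1(\B,dv_\gamma)$, and let $D$ be admissible for $f$.
\begin{itemize}
\item[(a)] $T_f$ is bounded on $A^p_\gamma$ if and only if $\sup_a\tau_f(a,D(a))<\infty$.
\item[(b)] $T_f$ is compact on $A^p_\gamma$ if and only if $\tau_f(a,D(a))\to0$ as $|a|\to1$.
\item[(c)] If $T_f$ is bounded and $D(a)\to\infty$ as $|a|\to1$, then its essential norm satisfies
\[
\norm{T_f}_e\asymp\limsup_{|a|\to1}\tau_f(a,D(a)),
\]
with constants depending only on $n,\gamma,p,\eps$.
\end{itemize}
\end{theorem}

\subsection*{Relation to the Berezin criteria}

If $B(|f|)$ is bounded, then $D=0$ is admissible, and (b) says that $T_f$ is compact exactly when $B(f)$ vanishes at the boundary. Theorem~\ref{thm:main} therefore contains three classical results: the criterion for nonnegative symbols \cite{Zhu88}, the theorem of Axler--Zheng and Engli\v s for a single bounded symbol \cite{AZ,Englis}, and Zorboska's theorem for $\mathrm{BMO}^1$ symbols \cite[Theorem~3.1]{Zor}.

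The earlier results for general symbols that we know of either give sufficient conditions or characterize compactness within a subclass. They assume higher integrability of the functions $T_{f\circ\varphi_a}1$ \cite{Zor,MiaoZheng}, bounds on averages of the symbol \cite{TV10,TV18}, or membership in a weighted negative Sobolev space \cite{PTV}. The Berezin criterion for the Toeplitz algebra \cite{Sua07,MSW} and the recent criteria by averages over Bergman balls \cite{CHZ,MaZhang} concern bounded symbols. The operators constructed in \cite{Looi} lie outside the Toeplitz algebra, and their symbols on the disk lie outside the Sobolev scale. Theorem~\ref{thm:main} applies to them as well.

\subsection*{Antecedents and the sharpness of the exponent}

The example in \cite{Looi} shows that $D=0$ does not suffice in general. It is built by approximating rank-one operators by Toeplitz operators and moving them toward the boundary. We follow the same plan with an efficient symbol: a block of degree $d$ can be produced with $L^1$ mass $e^{C\sqrt d}$. This gives a lower bound matching Theorem~\ref{thm:main}.

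\begin{theorem}\label{thm:sharp}
Let $p=2$. Suppose that $D:\B\to\mathbb N_0$ is bounded on compact sets and that $D(a)=o(\log^2(e/\delta_a))$ as $|a|\to1$. There are $f,\tilde f\in L^1(\B,dv_\gamma)$ such that
\[
\tau_f(a,D(a))+\tau_{\tilde f}(a,D(a))\longrightarrow0\qquad\text{as }|a|\to1,
\]
$T_f$ is bounded but not compact, and $T_{\tilde f}$ is unbounded. Moreover,
\[
\norm{T_fk_a}_2\le C\log^{-n}(e/\delta_a),\qquad a\in\B .
\]
\end{theorem}

\subsection*{Further consequences}

Theorem~\ref{thm:main} also yields a scalar condition. For any $f\in L^1$, let $\norm{T_fk_a}_2\in[0,\infty]$ be the supremum of $|\tf_f(k_a,v)|$ over $v\in H^\infty$ with $\norm v_2\le1$.

\begin{corollary}\label{cor:rkt}
Let $f\in L^1(\B,dv_\gamma)$ and $\eps>0$. If
\[
\norm{T_fk_a}_2\,\log^{n+\eps}\bigl(e+B(|f|)(a)\bigr)
\]
is bounded, then $T_f$ is bounded on $A^2_\gamma$. If it tends to zero as $|a|\to1$, then $T_f$ is compact.
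\end{corollary}

In particular, $\norm{T_fk_a}_2=O(\log^{-n-\eps}(e/\delta_a))$ forces compactness. By Theorem~\ref{thm:sharp}, this is false for $\eps=0$.

\subsection*{Outline of the proofs}

The first step is an exact expansion of $T_f$ in transported finite-rank operators of degree less than $m$, for $m=2,4,8,\dots$. Up to a power of $m$, the coefficient at $a$ is bounded both by $\tau_f(a,m)$ and by $2^{-m}B(|f|)(a)$. Hence only the degrees $m\lesssim\ell=\log B(|f|)(a)$ matter.

To obtain the expansion, we use Berezin's product formula for $B$ as a function of the invariant Laplacian \cite{Berezin,UU}. Polynomials in that Laplacian were used to invert $B$ approximately in \cite{AFR,Sua04}. The inverse grows exponentially, and we split it into two factors of equal growth. One acts on the symbol and the other on the test functions. This is analogous to the use of the heat transform at half time by Berger and Coburn \cite{BC}.

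The expansion shows that $T_f$ couples only points at distance comparable to $\log\ell$ or less, with coefficients bounded by a power of $\ell$. The second step removes that power. We replace the atoms of a reproducing formula by elements of the test spaces, with errors smaller than any prescribed power of $\ell$. Pairs of atoms at comparable scales are grouped into tiles of bounded overlap. Pairs at very different scales form a paraproduct, as in the $T(1)$ theorem \cite{DJ}, and we treat them by Taylor approximation at a boundary point.

\section{Preliminaries}

The standard facts in this paragraph can be found in \cite{Rudin,Zhu05}. Put
\[
[z,w]=|1-\inner zw|,\qquad \rho(z,w)=\frac{[z,w]^2}{\delta_z\delta_w}=\frac1{\delta(\varphi_w(z))},\qquad d\lambda=\delta^{-N}dv_\gamma .
\]
Both $\rho$ and $\lambda$ are invariant under automorphisms. The function $[\cdot,\cdot]^{1/2}$ satisfies the triangle inequality on the closed ball, and $\delta_z\le2[z,w]$. We also have $\rho(z,w)\le4\rho(z,c)\rho(c,w)$, $\delta_z\le4\rho(z,w)\delta_w$, and
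\begin{equation}\label{eq:close}
\rho(z,c)\le m\quad\Longrightarrow\quad[z,c]\le2m\min(\delta_z,\delta_c).
\end{equation}
Since $|k_z|^2dv_\gamma=\rho(z,\cdot)^{-N}d\lambda$, it follows that
\begin{equation}\label{eq:harnack}
B(|f|)(z)\le(4\rho(z,w))^NB(|f|)(w).
\end{equation}
We use the Forelli--Rudin estimate
\[
\int_{\B}\frac{\delta_w^t\,dv(w)}{[z,w]^{n+1+t+c}}\le C\delta_z^{-c}\qquad(t>-1,\ c>0),
\]
and the boundedness on $L^p(dv_\gamma)$ of
\[
P^+\phi(z)=\int_{\B}|\phi(a)|\Bigl(\frac{\delta_a}{[z,a]}\Bigr)^Nd\lambda(a).
\]

The operator $U_au=k_a\cdot(u\circ\varphi_a)$ is a self-adjoint unitary on $A^2_\gamma$. Let $\mathcal P_D$ denote the holomorphic polynomials of degree at most $D$, let $\Pi_D$ be the projection onto $\mathcal P_D$, and let $P_j$ be the projection onto the homogeneous polynomials of degree $j$. Comparing dimensions gives
\[
\E(a,D)=\{Q(z)(1-\inner za)^{-N-D}:Q\in\mathcal P_D\}=U_a\mathcal P_D .
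\]
The expansion of the kernel gives $\norm Q_\infty\le C(D+1)^{N/2}\norm Q_2$ for $Q\in\mathcal P_D$. A nonintegral degree is understood to be rounded down. For $m\ge2$, put
\[
u_m^*(c)=\sup\{|u(z)|:\rho(z,c)\le m\}.
\]

\begin{lemma}\label{lem:basic}
Let $m\ge2$ be an integer.
\begin{itemize}
\item[(a)] The Toeplitz operator with symbol $1_{\{\delta\ge1/m\}}$ is diagonal, and it is bounded below on $\mathcal P_m$ uniformly in $m$. Consequently,
\[
\norm{\Pi_mU_cu}_2^2\le C\int_{\rho(z,c)\le m}|u|^2dv_\gamma\le Cm^{2N}\delta_c^Nu^*_m(c)^2 .
\]
\item[(b)] If $u\in\E(a,m)$, then $|u(z)|\le Cm^{3N}\norm u_p\,\delta_a^{N/q}[z,a]^{-N}$. Hence
\[
\tau_f(a,m)\le Cm^{6N}B(|f|)(a).
\]
\item[(c)] $\tau_f(a,m)$ and the norm of the matrix \eqref{eq:matrix} with $D=m$ are comparable up to a factor $Cm^{6N}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The eigenvalue in degree $j$ is the mass that the normalized measure $x^{j+n-1}(1-x)^\gamma dx$ gives to $\{1-x\ge1/m\}$. If $j\le m$ and $j'=\max(j,2)$, the interval $1/j'\le1-x\le3/(2j')$ already has mass bounded below. The first inequality follows by a change of variables. For the second, note that $|k_c|\le(2m)^N\delta_c^{N/2}$ on $\{\delta\ge1/m\}$.

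(b) Write $u=U_aQ$. The estimate $|u|\le C\delta^{-N/p}\norm u_p$ and (a) give
\[
\norm Q_2\le Cm^N\delta_a^{N/2}(m/\delta_a)^{N/p}\norm u_p .
\]
Now use $|u|\le\norm Q_\infty|k_a|$. Multiplying the bounds for $p$ and $q$ gives
\[
|u\bar v|\le Cm^{6N}\norm u_p\norm v_q|k_a|^2,\qquad u,v\in\E(a,m).
\]

(c) By (b), $\norm u_2\norm v_2\le Cm^{6N}\norm u_p\norm v_q$ on $\E(a,m)$. Conversely, $|u|\le Cm^{N/2}\norm u_2|k_a|$ and $\norm{k_a}_p\norm{k_a}_q\le C$.
\end{proof}

\section{Three inputs to the proof}

\subsection{A dyadic expansion of a Toeplitz form}

Put $\sigma=N-n/2$ and
\[
\LL=-(1-|z|^2)\Bigl(\sum_j\partial_j\bar\partial_j-\sum_{i,j}z_i\bar z_j\partial_i\bar\partial_j\Bigr)-\frac{n^2}4 .
\]
This operator commutes with automorphisms \cite[Chapter~4]{Rudin}. Direct differentiation gives
\begin{equation}\label{eq:ladder}
\bigl(\LL+(\sigma+k)^2\bigr)\delta^{N+k}=(N+k)^2\delta^{N+k+1}.
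\end{equation}
For a real polynomial $Q$ of one variable, let $\Psi_Q=Q(\LL)\delta^N$. By \eqref{eq:ladder}, the map $Q\mapsto\Psi_Q$ takes the polynomials of degree at most $m$ bijectively onto the real span of $\delta^N,\dots,\delta^{N+m}$. The Berezin transform of $P_j$ is a positive multiple of $\delta^N|z|^{2j}$. Hence $\Psi_Q$ is the Berezin transform of a unique operator
\[
S_Q=\sum_{j\le\deg Q}s_jP_j,\qquad\text{that is,}\qquad \Psi_Q=\delta^N\sum_\alpha s_{|\alpha|}|e_\alpha|^2 .
\]
Every finite real combination of the $P_j$ is of this form, and $S_1=P_0$.

On $t>0$ define
\[
\beta(t)=\frac{|\Gamma(\sigma+it)|^2}{\Gamma(N)\Gamma(N-n)},\qquad
d\nu(t)=\frac1{2\pi\Gamma(N)^2\Gamma(n)}\left|\frac{\Gamma(\sigma+it)\Gamma(\frac n2+it)^2}{\Gamma(2it)}\right|^2dt .
\]
In integrals against $\nu$, polynomials are evaluated at $x=t^2$.

\begin{lemma}\label{lem:spectral}
For real polynomials $Q,R$ and $u,v\in A^2_\gamma$,
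\begin{gather}
Q(\LL)(\delta^Nu\bar v)(c)=\inner{S_QU_cu}{U_cv},\label{eq:jet}\\
\norm{S_Q}_{\rm HS}^2=\int Q^2d\nu,\qquad \int_{\B}\Psi_Q\Psi_R\,d\lambda=\int QR\,\beta\,d\nu .\label{eq:plancherel}
\end{gather}
\end{lemma}

\begin{proof}
Since $(\delta^Nu\bar v)\circ\varphi_c=\delta^NU_cu\,\overline{U_cv}$, it suffices to prove \eqref{eq:jet} at $c=0$. There the left side is $\inner{Su}v$ for some finite-rank operator $S$. For $u=v=k_w$ it equals $Q(\LL)(\delta^N\circ\varphi_w)(0)=\Psi_Q(w)$. So $S$ and $S_Q$ have the same Berezin transform and are equal. Applying \eqref{eq:jet} to the monomials, we obtain
\begin{equation}\label{eq:trace}
\tr(U_cS_QU_cS_R)=Q(\LL)\Psi_R(c)=\Psi_{QR}(c).
\end{equation}

We now use Wilson's integral \cite{Wilson}: for $b_1,\dots,b_4>0$,
\[
\frac1{2\pi}\int_0^\infty\left|\frac{\prod_{j=1}^4\Gamma(b_j+it)}{\Gamma(2it)}\right|^2dt=\frac{\prod_{i<j}\Gamma(b_i+b_j)}{\Gamma(b_1+b_2+b_3+b_4)} .
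\]
With three parameters, the value is $\prod_{i<j}\Gamma(b_i+b_j)$. Let
\[
\pi_k(x)=\prod_{i<k}\frac{x+(\sigma+i)^2}{(N+i)^2},\qquad\text{so that}\qquad\Psi_{\pi_k}=\delta^{N+k}.
\]
The parameters $(\sigma+k,\frac n2,\frac n2)$ give $\int\pi_k\,d\nu=1$. By linearity, $\Psi_Q(0)=\int Q\,d\nu$ for all $Q$. Together with \eqref{eq:trace} at $c=0$, this proves the first identity in \eqref{eq:plancherel}. The parameters $(\sigma+k,\sigma+l,\frac n2,\frac n2)$ give
\[
\int\pi_k\pi_l\,\beta\,d\nu=\frac{\Gamma(N)\Gamma(2N+k+l-n)}{\Gamma(N-n)\Gamma(2N+k+l)}=\int_{\B}\delta^{2N+k+l}d\lambda,
\]
which proves the second.
\end{proof}

From now on, sums over $m$ run over $m=2,4,8,\dots$.

\begin{proposition}[Dyadic expansion]\label{prop:expansion}
There is $C_0=C_0(n,\gamma)>0$ such that, for $f\in L^1(dv_\gamma)$ and $u,v\in H^\infty$,
\[
|\tf_f(u,v)|\le C\sum_m m^{C_0}\int_{\B}\min\bigl\{\tau_f(c,m),\,2^{-m}B(|f|)(c)\bigr\}\,u_m^*(c)\,v_m^*(c)\,dv_\gamma(c).
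\]
\end{proposition}

\begin{proof}
\emph{Step 1: splitting $1/\beta$.}
The product formula for the gamma function gives $1/\beta(t)=(G_0G_1G_2)(t^2)$, where
\[
G_0(x)=\frac{1+x/\sigma^2}{\beta(0)},\quad
G_1(x)=\prod_{k=1,3,\dots}\Bigl(1+\frac x{(\sigma+k)^2}\Bigr),\quad
G_2(x)=\prod_{k=2,4,\dots}\Bigl(1+\frac x{(\sigma+k)^2}\Bigr).
\]
For $x\ge0$ we have $G_2\le G_1\le(1+x/\sigma^2)G_2$. Hence $G_i(t^2)^2\le\beta(0)/\beta(t)$ for $i=1,2$. As $\sigma>1/2$, Stirling's formula yields
\[
G_i(t^2)\le Ce^{\pi t/2}\quad(i=1,2),\qquad \beta(t)+\frac{d\nu}{dt}\le C(1+t)^Ce^{-\pi t}.
\]
Let $G_{i,m}$ consist of the Taylor terms of $G_i$ of degree less than $m$, with the convention $G_{i,1}=0$. Put $Y_m=G_0G_{1,m}G_{2,m}$. The Taylor coefficients are positive, so $Y_m\beta$ increases to $1$ on $t>0$. Moreover,
\[
Y_m-Y_{m/2}=R_{1,m}Q_{1,m}+R_{2,m}Q_{2,m},
\]
where
\[
R_{i,m}=G_0\,(G_{i,m}-G_{i,m/2}),\qquad Q_{1,m}=G_{2,m},\qquad Q_{2,m}=G_{1,m/2}.
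\]
All these factors have degree at most $m$.

\medskip\noindent
\emph{Step 2: estimates for the factors.}
Write $R=R_{i,m}$ and $Q=Q_{i,m}$. Positivity of the coefficients gives
\begin{align*}
G_{i,m}(t^2)&\le\min\{G_i(t^2),\,4^mG_i(t^2/4)\}\le C\min\{e^{\pi t/2},\,4^me^{\pi t/4}\},\\
(G_{i,m}-G_{i,m/2})(t^2)&\le C\,2^{-m}G_i(4t^2)\le C\,2^{-m}e^{\pi t}.
\end{align*}
By \eqref{eq:plancherel},
\begin{align*}
\norm{S_Q}_{\rm HS}^2+\norm{S_R}_{\rm HS}^2&\le C\int_0^\infty(1+t)^C\min\{1,16^me^{-\pi t/2}\}\,dt\le Cm^C,\\
\int\Psi_R^2\,d\lambda&\le C\int_0^\infty(1+t)^C\min\{e^{-\pi t},4^{-m}\}\,dt\le Cm^C4^{-m}.
\end{align*}
Since $R$ is divisible by $x+\sigma^2$, \eqref{eq:ladder} shows that $\Psi_R=\delta^{N+1}r(|z|^2)$ with $\deg r\le m$. By Markov's inequality, $|r|\ge\frac12\max_{[0,1]}|r|$ on a subinterval of $[0,1]$ of length $c/m^2$. The $L^2$ bound therefore gives a uniform one. As $S_Q$ and $S_R$ have rank $O(m^n)$, we conclude that
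\begin{equation}\label{eq:pieces}
\norm{S_Q}_{\mathcal S_1}+\norm{S_R}_{\mathcal S_1}\le Cm^C,\qquad |\Psi_R|\le Cm^C2^{-m}\delta^{N+1}.
\end{equation}

\medskip\noindent
\emph{Step 3: summation.}
Define the bounded operators
\[
X_m=\sum_{m'\le m}\sum_{i=1}^2\int_{\B}\Psi_{R_{i,m'}}(c)\,U_cS_{Q_{i,m'}}U_c\,d\lambda(c).
\]
They commute with the unitary group, so they act as scalars on each space of homogeneous polynomials. For every real polynomial $Q$, \eqref{eq:trace} and \eqref{eq:plancherel} give
\[
\tr\bigl((X_m-P_0)S_Q\bigr)=\int(Y_m\beta-1)Q\,d\nu .
\]
Hence $\norm{X_m-P_0}_{\rm HS}\le\norm{Y_m\beta-1}_{L^2(\nu)}\to0$.

Let $F=\delta^Nu\bar v$, so that $F(z)=\inner{P_0U_zu}{U_zv}$. By \eqref{eq:jet} and invariance,
\begin{equation}\label{eq:F}
F(z)=\lim_m\inner{X_mU_zu}{U_zv}=\sum_{m,i}\int_{\B}\Psi_{R_{i,m}}(\varphi_z(c))\,\inner{S_{Q_{i,m}}U_cu}{U_cv}\,d\lambda(c).
\end{equation}
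By \eqref{eq:pieces} and Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:block}
|\inner{S_{Q_{i,m}}U_cu}{U_cv}|\le Cm^C\delta_c^Nu_m^*(c)v_m^*(c).
\end{equation}
Forelli--Rudin gives $\int\rho(z,c)^{-N-1}\delta_c^Nd\lambda(c)\le C\delta_z^N$. So the right side of \eqref{eq:F}, taken with absolute values, is at most $C\norm u_\infty\norm v_\infty\delta_z^N$. We may therefore integrate against $f\,d\lambda$ and apply Fubini's theorem. Since $\Psi_R(\varphi_z(c))$ is symmetric in $z$ and $c$, the result is
\[
\tf_f(u,v)=\sum_{m,i}\int_{\B}f_{i,m}(c)\,\inner{S_{Q_{i,m}}U_cu}{U_cv}\,d\lambda(c),\qquad
f_{i,m}(c)=\int_{\B}f\cdot(\Psi_{R_{i,m}}\circ\varphi_c)\,d\lambda .
\]
By \eqref{eq:pieces}, $|f_{i,m}|\le Cm^C2^{-m}B(|f|)$. On the other hand, if $S_{R_{i,m}}=\sum s_jP_j$, then
\[
f_{i,m}(c)=\sum_{|\alpha|\le m}s_{|\alpha|}\,\tf_f(U_ce_\alpha,U_ce_\alpha).
\]
So \eqref{eq:pieces} and Lemma~\ref{lem:basic}(c) give $|f_{i,m}(c)|\le Cm^C\tau_f(c,m)$. These two bounds and \eqref{eq:block} prove the proposition.
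\end{proof}

\subsection{Locality}

Fix $f\in L^1(dv_\gamma)$, $0<\eps\le1$ and a parameter $\ell_0\ge4$. Put
\[
\ell(c)=\ell_0+\log\bigl(1+B(|f|)(c)\bigr),\qquad \theta(c)=\tau_f\bigl(c,\ell(c)^{2+\eps}\bigr),\qquad\Theta=\sup_c\theta(c).
\]
By \eqref{eq:harnack},
\begin{equation}\label{eq:slow}
|\ell(z)-\ell(w)|\le N\log(4\rho(z,w)).
\end{equation}
Let $M=N+s$, where $s\ge N+1$ is an integer to be chosen. Our atoms are
\[
g_a(z)=\Bigl(\frac{\delta_a}{1-\inner za}\Bigr)^M .
\]
The constants denoted by $C$ may depend on $M$, but never on $f$ or $\ell_0$. It will be essential that the exponent $C_1=C_0+3N+1$ does not depend on $M$.

\begin{lemma}[Locality lemma]\label{lem:locality}
Suppose that $\Theta<\infty$. Let $b\in\B$, $\Lambda\ge1$ and $t(z)=[z,b]/\delta_b$. Suppose that $u,v\in H^\infty$ satisfy $|u|\le t^N$ and $|v|\le|g_b|$ on $\B$, and that $|u|\le\kappa$ where $t\le10\,\ell(b)^2\Lambda^3$. Then
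\[
|\tf_f(u,v)|\le C(1+\Theta)\,\ell(b)^{C_1}\bigl(\kappa+\Lambda^{2N+1-M}\bigr)\delta_b^N .
\]
\end{lemma}

\begin{proof}
We have $\tau_f(c,m)\le\Theta$ for $m\le4\ell(c)$, and $2^{-m}B(|f|)(c)\le e^{-m/4}$ for $m>4\ell(c)$. Thus the minimum in Proposition~\ref{prop:expansion} is at most $e(1+\Theta)e^{-m/(4\ell(c))}$.

If $\rho(z,c)\le m$, then \eqref{eq:close} gives $[c,b]\le2[c,z]+2[z,b]\le10m[z,b]$. The same holds with $z$ and $c$ exchanged. Hence
\[
u_m^*(c)\le(10m\,t(c))^N,\qquad v_m^*(c)\le C\min\{1,(m/t(c))^M\}.
\]
In particular, $u^*_mv^*_m\le Cm^{3N+1}t^{-N-1}$. We improve this in three cases, which cover all pairs $(m,c)$.
\begin{itemize}
\item If $m\le\ell(b)\Lambda$ and $t(c)\le m\Lambda$, then $u_m^*(c)\le\kappa$.
\item If $t(c)>m\Lambda$, then $v_m^*(c)\le C\Lambda^{2N+1-M}(m/t(c))^{2N+1}$.
\item If $m>\ell(b)\Lambda$, then $e^{-m/(8\ell(c))}\le C(\ell(c)/\ell(b))^M\Lambda^{-M}$.
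\end{itemize}
In every case,
\[
e^{-m/(8\ell(c))}u_m^*(c)v_m^*(c)\le C\bigl(\kappa+\Lambda^{2N+1-M}\bigr)\Bigl(1+\frac{\ell(c)}{\ell(b)}\Bigr)^Mm^{3N+1}t(c)^{-N-1}.
\]
Next, $\sum_mm^{C_1}e^{-m/(8\ell(c))}\le C\ell(c)^{C_1}$. With $\vartheta=\frac12\min(1,\gamma+1)$, \eqref{eq:slow} gives
\[
\Bigl(1+\frac{\ell(c)}{\ell(b)}\Bigr)^{M+C_1}\le C\rho(b,c)^\vartheta=C\,t(c)^{2\vartheta}(\delta_b/\delta_c)^\vartheta .
\]
Finally, $\int t(c)^{2\vartheta-N-1}(\delta_b/\delta_c)^\vartheta dv_\gamma(c)\le C\delta_b^N$ by Forelli--Rudin.
\end{proof}

\subsection{Replacing atoms by test functions}

For $\zeta$ on the unit sphere and $h>0$, let $c=\zeta/(1+h)$. Then $\delta_c\ge h/(1+h)$ and $1-\inner zc=(h+1-\inner z\zeta)/(1+h)$. Consequently,
\begin{equation}\label{eq:center}
\delta_z>\eta,\quad[z,\zeta]\le36h\quad\Longrightarrow\quad\rho(z,c)\le37^2h/\eta .
\end{equation}

\begin{lemma}\label{lem:atoms}
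\begin{itemize}
\item[(a)] If $\rho(a,c)\le R$ and $d\in\mathbb N$, there is $g_a^c\in\E(c,d+s)$ such that
\[
|g_a^c-g_a|\le(8R)^Me^{-d/(4R)}|g_a|\qquad\text{on }\B .
\]
\item[(b)] Let $c=\zeta/(1+h)$, $\delta_a\ge100h$ and $J\in\mathbb N$. There is $g_{a,\zeta}\in\E(c,2J)$ such that
\begin{align*}
|g_{a,\zeta}(z)|&\le C|g_a(\zeta)|\,(h/[z,c])^N&&\text{on }\B,\\
|g_{a,\zeta}(z)-g_a(z)|&\le C|g_a(\zeta)|\,([z,\zeta]/h)^J&&\text{if }[z,\zeta]\le h/10 .
\end{align*}
Here $C$ may also depend on $J$.
\end{itemize}
Both functions depend continuously on $a$.
\end{lemma}

\begin{proof}
(a) With $a'=\varphi_c(a)$, the function $U_cg_a(w)$ is a constant multiple of
\[
(1-\inner wc)^s(1-\inner w{a'})^{-M}.
\]
Replace the last factor by its Taylor polynomial of degree $d$, and apply $U_c$. The omitted tail is at most $|a'|^{d/2}(1-|a'|^{1/2})^{-M}$, while the factor has modulus at least $2^{-M}$. Since $1-|a'|^2\ge1/R$, the bound follows.

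(b) Use the affine coordinates
\[
\xi_1=\frac{1-\inner z\zeta}h,\qquad\xi'=\frac{z-\inner z\zeta\zeta}{\sqrt h}.
\]
On $\B$ we have $\operatorname{Re}\xi_1>0$ and $|\xi'|^2\le2|\xi_1|$. Moreover, $1-\inner zc=h(1+\xi_1)/(1+h)$.

The component of $a$ orthogonal to $\zeta$ has squared length at most $2[a,\zeta]$, and $[a,\zeta]\ge50h$. So for every $z\in\mathbb C^n$ with $|\xi|<1$,
\[
|\inner{z-\zeta}a|\le h+\sqrt{2h[a,\zeta]}\le\tfrac12[a,\zeta].
\]
Thus $g_a$ is holomorphic on $\{|\xi|<1\}$ and is bounded there by $2^M|g_a(\zeta)|$. Let $Q$ be the Taylor polynomial of degree $2J$ of $(1+\xi_1)^{N+2J}g_a$ at $\xi=0$, and set $g_{a,\zeta}=(1+\xi_1)^{-N-2J}Q$. The Cauchy estimates give both bounds. For the first, use $1+|\xi|\le C|1+\xi_1|$ on $\B$. For the second, use $|\xi|^2\le3|\xi_1|$ and $|\xi|\le\frac12$ at points of $\B$ with $|\xi_1|\le\frac1{10}$.
\end{proof}

\section{Proof of the criterion}

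We keep the notation $\ell,\theta,\Theta$. The Bergman projection for the weight $\gamma+s$ is
\[
\G\phi=\frac{c_{\gamma+s}}{c_\gamma}\int_{\B}\phi(a)g_a\,d\lambda(a).
\]
For $X\subset\B$, let $X^*$ be the set of points $c$ such that $\rho(b,c)\le\ell(b)^3$ for some $b\in X$.

\begin{proposition}\label{prop:main}
There are $s$, $\ell_*$ and $C$, depending only on $n,\gamma,p,\eps$, with the following property. Suppose that $\ell_0\ge\ell_*$ and $\Theta<\infty$. If $\phi,\chi$ are bounded measurable functions supported in a compact set $X\subset\B$, then
\[
|\tf_f(\G\phi,\G\chi)|\le C\Bigl(\sup_{X^*}\theta+\frac{1+\Theta}{\ell_0}\Bigr)\norm\phi_p\norm\chi_q .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: layers and scales.}
Put $\omega=1+N/(\gamma+1)>2$. For $L$ a power of $2$, let $\Lambda=L^{\eps/(8+\omega)}$. We choose, in this order:
\begin{itemize}
\item[(i)] an integer $J$ such that $\Lambda^{J-N}\ge L^{C_1+3N+1}$ for all $L\ge1$;
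\item[(ii)] an integer $s\ge J+N+1$, so that $M\ge J+2N+1$;
\item[(iii)] $\ell_*$ so large that the inequalities below, all of which hold for large $L$, are valid for $L\ge\ell_*/2$.
\end{itemize}
A \emph{layer} is a nonempty set
\[
V=\{b\in X:\ L\le\ell(b)<2L,\ \ \eta<\delta_b\le\Lambda\eta\},\qquad\eta=\Lambda^{-k},\quad k\ge1 .
\]
Finitely many layers partition $X$. For $b\in V$, write $\eta(b)=\eta$. To $V$ we attach the scales and degrees
\begin{gather*}
h_0=L^2\Lambda^5\eta,\qquad h_1=\Lambda h_0,\qquad h_2=\Lambda^\omega h_0,\qquad h_3=\Lambda h_2,\\
R=37^2h_3/\eta,\qquad d=\lfloor\Lambda h_3/\eta\rfloor .
\end{gather*}
Since $h_3/\eta=L^{2+\eps}\Lambda^{-2}$, we have, for large $L$,
\begin{equation}\label{eq:large}
R\le L^3,\qquad 2J\le d+s\le(L/2)^{2+\eps},\qquad N\log(4L^3)\le L/4,
\end{equation}
and
\begin{equation}\label{eq:tiny}
(8R)^Me^{-d/(4R)}\le L^{-3N}\Lambda^{-J}.
\end{equation}
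By \eqref{eq:slow} and \eqref{eq:large}, if $\rho(b,c)\le R$ for some $b\in V$, then $c\in X^*$ and
\begin{equation}\label{eq:tested}
\tau_f(c,d+s)\le\theta(c).
\end{equation}

Up to a constant, $\tf_f(\G\phi,\G\chi)$ is
\[
\iint\phi(a)\overline{\chi(b)}\,\tf_f(g_a,g_b)\,d\lambda(a)\,d\lambda(b).
\]
We estimate the part where $\eta(a)\ge\eta(b)$. The part where $\eta(a)<\eta(b)$ is treated in the same way, after exchanging $a$ with $b$ and $p$ with $q$, and replacing $f$ by $\bar f$. For $b$ in a layer $V$, the variable $a$ now ranges over a set $A_V\subset\{\delta>\eta\}$ that depends only on $V$.

\medskip\noindent
\emph{Step 2: permitted replacements.}
Let $b\in V$ and $\delta_a>\eta$, and write $w=(\delta_a/[a,b])^N$. Call a pair $\tilde u,\tilde v\in H^\infty$ a \emph{replacement} for $g_a,g_b$ if
\begin{align*}
|\tilde v-g_b|&\le C\Lambda^{-J}|g_b|&&\text{on }\B,\\
|\tilde u(z)|&\le C\bigl((\delta_a/[z,a])^N+w\bigr)&&\text{on }\B,\\
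|\tilde u(z)-g_a(z)|&\le C\Lambda^{-J}w&&\text{if }[z,b]\le h_0 .
\end{align*}
We claim that then
\begin{equation}\label{eq:replace}
|\tf_f(g_a,g_b)-\tf_f(\tilde u,\tilde v)|\le C(1+\Theta)L^{-1}\delta_b^N\,w .
\end{equation}

Let $t(z)=[z,b]/\delta_b\ge\frac12$. Since $\delta_b\le\Lambda\delta_a\le2\Lambda[z,a]$, we have
\[
[a,b]\le2[a,z]+2t(z)\delta_b\le8\Lambda\,t(z)[z,a].
\]
So both $|g_a|$ and $|\tilde u|$ are at most $C\Lambda^Nw\,t^N$. Also, $10\,\ell(b)^2\Lambda^3\delta_b\le h_0$. Lemma~\ref{lem:locality} with $\kappa=C\Lambda^{-J}$, together with (ii), gives
\[
|\tf_f(g_a-\tilde u,g_b)|\le C(1+\Theta)L^{C_1}\Lambda^{N-J}\delta_b^Nw .
\]
The same lemma with the trivial value $\kappa=(10\,\ell(b)^2\Lambda^3)^N\le CL^{3N}$ gives
\[
|\tf_f(\tilde u,g_b-\tilde v)|\le C(1+\Theta)L^{C_1+3N}\Lambda^{N-J}\delta_b^Nw .
\]
Now (i) proves \eqref{eq:replace}.

We shall make one replacement for each pair $(a,b)$. Since $L\ge\ell_0/2$, the total error is at most
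\begin{equation}\label{eq:error}
C\,\frac{1+\Theta}{\ell_0}\int_{\B}|\chi|\,P^+\phi\,dv_\gamma\le C\,\frac{1+\Theta}{\ell_0}\norm\phi_p\norm\chi_q .
\end{equation}

To organize the replacements, we divide each layer into tiles. Given $h\ge h_0$, choose a maximal set of points $\zeta$ on the sphere with $[\zeta,\zeta']\ge h$ for distinct points. Partition $V$ into measurable tiles $V_\zeta\subset\{b:[b,\zeta]\le4h\}$, and discard the empty ones. This is possible because $\delta_b\le h$ on $V$.

\medskip\noindent
\emph{Step 3: the points $a$ with $\delta_a\le h_2$.}
Take tiles at scale $h=h_3$. Put
\[
c=\frac\zeta{1+h_3},\qquad A_\zeta=\{a\in A_V:\delta_a\le h_2,\ [a,\zeta]\le36h_3\}.
\]
By \eqref{eq:center}, $\rho(\cdot,c)\le R$ on $A_\zeta\cup V_\zeta$. For $b\in V_\zeta$, take $\tilde v=g_b^c$ from Lemma~\ref{lem:atoms}(a). It satisfies the required bound by \eqref{eq:tiny}.

If $a\in A_\zeta$, take $\tilde u=g_a^c$. Here $[a,b]\le64h_3$, so $w\ge L^{-3N}$, and \eqref{eq:tiny} shows that we have a replacement.

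If $a\notin A_\zeta$, take $\tilde u=0$. Here $[a,b]\ge16h_3$, so $[z,a]\ge[a,b]/2$ whenever $[z,b]\le h_0$. At such points,
\[
|g_a(z)|\le C(\delta_a/[a,b])^M\le C\Lambda^{-s}w,
\]
so this is also a replacement.

After the replacements, the tile $V_\zeta$ contributes $\tf_f(u_\zeta,v_\zeta)$, where
\[
u_\zeta=\int_{A_\zeta}\phi(a)g_a^c\,d\lambda(a),\qquad v_\zeta=\int_{V_\zeta}\chi(b)g_b^c\,d\lambda(b).
\]
Both functions lie in $\E(c,d+s)$. They are dominated by $CP^+(\phi1_{A_\zeta})$ and $CP^+(\chi1_{V_\zeta})$. By \eqref{eq:tested},
\[
|\tf_f(u_\zeta,v_\zeta)|\le C\,\theta(c)\norm{\phi1_{A_\zeta}}_p\norm{\chi1_{V_\zeta}}_q .
\]

The sets $A_\zeta$, taken over all layers, have bounded overlap. Indeed, suppose that $a\in A_\zeta$. By \eqref{eq:slow} and \eqref{eq:large}, $L/2\le\ell(a)\le3L$, which leaves boundedly many values of $L$. For each $L$, the inequalities $\eta<\delta_a\le L^3\eta$ leave boundedly many values of $k$. For each layer, the condition $[a,\zeta]\le36h_3$ leaves boundedly many $\zeta$, because surface measure is doubling. By H\"older's inequality, the tiles contribute at most $C(\sup_{X^*}\theta)\norm\phi_p\norm\chi_q$ in total.

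\medskip\noindent
\emph{Step 4: the points $a$ with $\delta_a>h_2$.}
These occur only if $h_2<1$. Now take tiles at scale $h=h_0$, and put $c=\zeta/(1+h_1)$. For $b\in V_\zeta$ we again have $\rho(b,c)\le R$, and we take $\tilde v=g_b^c$. Since $\delta_a>\Lambda h_1$, we may take $\tilde u=g_{a,\zeta}$ from Lemma~\ref{lem:atoms}(b), with $h_1$ in place of $h$.

We have $[a,b]\le2[a,\zeta]+8h_0\le C[a,\zeta]$, so $|g_a(\zeta)|\le Cw$. Moreover, $[z,b]\le h_0$ implies $[z,\zeta]\le9h_1/\Lambda$. Hence $\tilde u,\tilde v$ is a replacement. The tile contributes $\tf_f(u_\zeta,v_\zeta)$, where $v_\zeta$ is defined as in Step~3 and
\[
u_\zeta=\int_{A_V\cap\{\delta>h_2\}}\phi(a)\,g_{a,\zeta}\,d\lambda(a)\in\E(c,2J).
\]
By Lemma~\ref{lem:atoms}(b) and Forelli--Rudin,
\[
\norm{u_\zeta}_p^p\le Ch_1^N\Bigl(\int_{\delta_a>h_2}|\phi(a)||g_a(\zeta)|\,d\lambda(a)\Bigr)^p .
\]
Consider the sets
\[
Z_\zeta=\{z:\ h_2/2<\delta_z\le h_2,\ \ [z/|z|,\zeta]<h_0/4\}.
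\]
By the choice of $\omega$, we have $v_\gamma(Z_\zeta)\asymp h_0^nh_2^{\gamma+1}\ge h_1^N$. If $z\in Z_\zeta$ and $\delta_a>h_2$, then $[z,\zeta]\le4h_2$, and so $[z,a]\le18[a,\zeta]$. Therefore
\[
\norm{u_\zeta}_p^p\le C\int_{Z_\zeta}(P^+\phi)^p\,dv_\gamma .
\]
For fixed $L$, the sets $Z_\zeta$ belonging to all layers and tiles are pairwise disjoint. Also, $\rho(z,b)\le512h_2/\eta\le L^3$ for $z\in Z_\zeta$ and $b\in V_\zeta$, so $L/2\le\ell\le3L$ on $Z_\zeta$. The whole family thus has bounded overlap, and
\[
\sum\norm{u_\zeta}_p^p\le C\norm{P^+\phi}_p^p\le C\norm\phi_p^p .
\]
By \eqref{eq:tested} and H\"older's inequality, these tiles also contribute at most $C(\sup_{X^*}\theta)\norm\phi_p\norm\chi_q$. Together with \eqref{eq:error}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.}
If $T_f$ is bounded, then $\tau_f(a,D)\le\norm{T_f}$ for all $a$ and $D$. Let $|a_j|\to1$, and let $u_j\in\E(a_j,D(a_j))$ be unit vectors in $A^p_\gamma$. By Lemma~\ref{lem:basic}(b) and the upper bound in \eqref{eq:admissible}, $u_j\to0$ pointwise, and hence weakly. It follows that
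\[
\limsup_{|a|\to1}\tau_f(a,D(a))\le\norm{T_f}_e .
\]
This gives necessity in (a) and (b), and one inequality in (c).

\medskip\noindent
\emph{Boundedness.}
We may assume that \eqref{eq:admissible} holds with $2\eps$ in place of $\eps$, where $\eps\le1$. Fix $\ell_0\ge\ell_*$. There is a constant $C_*$ such that $\ell(c)^{2+\eps}\le D(c)$ outside the set $Y=\{B(|f|)\le C_*\}$. On $Y$, the function $\ell^{2+\eps}$ is bounded by an integer $D_*$. Thus
\begin{equation}\label{eq:two-regions}
\theta(c)\le\tau_f(c,D(c))\quad(c\notin Y),\qquad\theta(c)\le\tau_f(c,D_*)\quad(c\in Y).
\end{equation}
If $\tau_f(c,D(c))$ is bounded, then \eqref{eq:two-regions} and Lemma~\ref{lem:basic}(b) give $\Theta<\infty$.

Let $\G_ru=\G(u1_{r\B})$. This operator multiplies each homogeneous component of $u$ by a positive scalar, and each scalar tends to $1$ as $r\to1$. For polynomials $u,v$, apply Proposition~\ref{prop:main} to $u1_{r\B}$ and $v1_{r\B}$, and let $r\to1$. We obtain
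\[
|\tf_f(u,v)|\le C(1+\Theta)\norm u_p\norm v_q,
\]
which proves (a).

\medskip\noindent
\emph{The essential norm.}
Suppose that $T_f$ is bounded, so that $\Theta\le\norm{T_f}$ for every $\ell_0$. The operator $\G_r$ is compact on $A^p_\gamma$, and its adjoint is $\G_r$ on $A^q_\gamma$. Apply Proposition~\ref{prop:main} to polynomials restricted to $X=\{r\le|a|\le r'\}$, and let $r'\to1$. This bounds the norm of $(I-\G_r)T_f(I-\G_r)$.

If $\rho(b,c)\le\ell(b)^3$, then $\delta_c\le4\ell(b)^3\delta_b$, which tends to zero as $|b|\to1$. Letting $r\to1$, we obtain
\begin{equation}\label{eq:ess}
\norm{T_f}_e\le C\limsup_{|c|\to1}\theta(c)+C\,\frac{1+\norm{T_f}}{\ell_0}.
\end{equation}
If $D(c)\to\infty$, then \eqref{eq:two-regions} gives $\theta(c)\le\tau_f(c,D(c))$ near the boundary. Letting $\ell_0\to\infty$ proves (c).

\medskip\noindent
\emph{Compactness.}
Suppose that $\tau_f(c,D(c))\to0$. This function is locally bounded by Lemma~\ref{lem:basic}(b), so $T_f$ is bounded by (a). Also, $B(f)$ vanishes at the boundary. Fix $\ell_0$, and let $c_j\in Y$ with $|c_j|\to1$. The functions
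\[
H_j(z,w)=\tf_f(U_{c_j}K_{\bar w},U_{c_j}K_z)
\]
are holomorphic on $\B\times\B$ and satisfy $|H_j(z,w)|\le C_*(1-|z|)^{-N}(1-|w|)^{-N}$. Moreover,
\[
H_j(z,\bar z)=\delta_z^{-N}B(f)(\varphi_{c_j}(z))\longrightarrow0 .
\]
Every normal limit of $(H_j)$ vanishes on $\{w=\bar z\}$, and so vanishes identically. Hence the Taylor coefficients of $H_j$ tend to zero. They are fixed multiples of the entries of \eqref{eq:matrix} at $a=c_j$, so $\tau_f(c_j,D_*)\to0$ by Lemma~\ref{lem:basic}(c).

By \eqref{eq:two-regions}, $\theta$ vanishes at the boundary for every $\ell_0$. Now \eqref{eq:ess} gives $\norm{T_f}_e=0$.
\end{proof}

\section{Sharpness of the exponent}

In this section and the next, $p=2$. Ryll and Wojtaszczyk \cite{RW} constructed homogeneous polynomials of every degree whose supremum on the sphere is at most $C_n$ times their $L^2$ norm on the sphere. After normalization, we obtain homogeneous polynomials $W=W_d$ of degree $d\ge1$ such that
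\[
\norm W_2=1,\qquad|W(z)|\le Cd^{(\gamma+1)/2}|z|^d .
\]

\subsection{Blocks with small symbols}

\begin{lemma}\label{lem:block}
For each $d\ge1$ there is a symbol $h=h^{(d)}$ with $\int|h|\,\delta^{-2N}dv_\gamma\le e^{C\sqrt d}$ such that
\[
T_hu=W\sum_{j\ge0}\mu_jP_ju,\qquad\mu_0=1,\qquad|\mu_j|\le C(j+1)^{-N-2}.
\]
The constants do not depend on $d$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge2N+2$, and consider the entire function
\[
F(y)=y^k\left(\frac{\sin\sqrt{d(1-2y)}}{\sqrt{d(1-2y)}}\right)^{2k}=\sum_{l\ge k}a_ly^l .
\]
The Cauchy estimates on $|y|=2$ give $\sum|a_l|\le e^{C\sqrt d}$. For $0<x<1$, put
\[
\Phi(x)=\sum_{l\ge k}a_l\frac{d^l}{(l-1)!}\,x^{d-1}\Bigl(\log\frac1x\Bigr)^{l-1}.
\]
Then $\int_0^1\Phi(x)x^i\,dx=F(d/(d+i))$ for $i\ge0$. Since $(1-x)^{-1}\le1+1/\log(1/x)$ and $k\ge2N+1$, we also have
\[
\int_0^1|\Phi|(1-x)^{-2N}dx\le Cd^{2N}\sum|a_l| .
\]
With $\mathrm B$ denoting Euler's beta function, define
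\[
h(z)=2^k\,\mathrm B(d+n,\gamma+1)\,W(z)\,\Phi(|z|^2)\,|z|^{2-2n}\delta_z^{-\gamma}.
\]
Integration in polar coordinates gives the integral bound for $h$. It also gives the formula for $T_h$, with
\[
\mu_j=2^k\,\frac{\mathrm B(d+n,\gamma+1)}{\mathrm B(d+j+n,\gamma+1)}\,F\Bigl(\frac d{2d+j}\Bigr).
\]
Thus $\mu_0=1$. For $y=d/(2d+j)$ we have $d(1-2y)=jy$, so $|F(y)|\le j^{-k}$ when $j\ge1$. The quotient of beta functions is at most $C(j+1)^{\gamma+1}$, and the lemma follows.
\end{proof}

The series for $T_h$ converges in norm, so $T_h$ is compact. We also have
\begin{equation}\label{eq:domination}
T_h1=W,\qquad|T_hu|\le C\norm u_2|W|,\qquad\norm{T_hk_c}_2\le C\delta_c^{N/2}.
\end{equation}

Let $m=D+2$. By \eqref{eq:close}, the set $\{z:\rho(z,c)\le m\}$ lies in $\{z:[z,c]\le2m\delta_z\}$. For fixed $z$, the set of angles $\vartheta$ with $[e^{i\vartheta}z,c]\le2m\delta_z$ has measure at most $Cm\delta_z$. Since $|W|$ is invariant under these rotations,
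\[
\int_{\rho(z,c)\le m}|W|^2dv_\gamma\le Cm\int_{\B}\delta\,|W|^2dv_\gamma\le Cm/d .
\]
Lemma~\ref{lem:basic}(a) and \eqref{eq:domination} now give
\begin{equation}\label{eq:invisible}
\tau_h(c,D)\le C\min\bigl\{(m/d)^{1/2},\ m^N(d\delta_c)^{N/2}\bigr\}.
\end{equation}
Similarly,
\begin{equation}\label{eq:adjoint}
\norm{T_h^*k_c}_2\le C\delta_c^{N/2}|W(c)|\le C\min\bigl\{d^{-n/2},\ (d\delta_c)^{N/2}\bigr\}.
\end{equation}

\subsection{Proof of the sharpness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Transport.}
Choose $b_d\in\B$ with $\delta(b_d)=e^{-C_2\sqrt d}$, where $C_2$ is a large constant. Put
\[
f_d=\overline{h^{(d)}}\circ\varphi_{b_d},\qquad A_d=T_{f_d}=U_{b_d}T_{h^{(d)}}^*U_{b_d}.
\]
By Lemma~\ref{lem:block},
\[
\norm{f_d}_1=B(|h^{(d)}|)(b_d)\le C\delta(b_d)^Ne^{C\sqrt d}\le e^{-\sqrt d}.
\]
The space $\E(c,D)$ is the orthogonal complement of the functions vanishing to order $D+1$ at $c$. Hence $U_b\E(c,D)=\E(\varphi_b(c),D)$, and we may apply \eqref{eq:invisible} and \eqref{eq:adjoint} at the point $\varphi_{b_d}(c)$.

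If $\delta_c\ge\delta(b_d)^2$, then $\log^2(e/\delta_c)\le Cd$, and we use the first bounds:
\begin{equation}\label{eq:inside}
\tau_{f_d}(c,D(c))\le C\Bigl(\frac{D(c)+2}d\Bigr)^{1/2},\qquad\norm{A_dk_c}_2\le Cd^{-n/2}.
\end{equation}
If $\delta_c<\delta(b_d)^2$, then $d\le C\log^2(e/\delta_c)$ and $\delta(\varphi_{b_d}(c))\le4\delta_c^{1/2}$. The second bounds give
\begin{equation}\label{eq:outside}
\tau_{f_d}(c,D(c))+\norm{A_dk_c}_2\le C\delta_c^{N/8}.
\end{equation}
So each function $\tau_{f_d}(c,D(c))$ vanishes at the boundary. By the hypothesis on $D$, its supremum $\eps_d$ tends to zero as $d\to\infty$.

\medskip\noindent
\emph{Summation.}
The operators $A_d$ are compact and uniformly bounded. By \eqref{eq:domination} and \eqref{eq:inside}, both $A_d$ and $A_d^*$ tend to zero strongly. We may therefore choose degrees $d_i$ with $d_{i+1}\ge2d_i$, $\eps_{d_i}\le2^{-i}$, and
\[
\norm{A_{d_i}^*A_{d_j}}+\norm{A_{d_i}A_{d_j}^*}\le4^{-\max(i,j)}\qquad(i\ne j).
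\]
Set
\[
f=\sum_if_{d_i},\qquad\tilde f=\sum_ii\,f_{d_i}.
\]
Both series converge in $L^1$. The series $\sum_ii\,\tau_{f_{d_i}}(c,D(c))$ converges uniformly, so the test quantities of $f$ and $\tilde f$ vanish at the boundary. By the Cotlar--Stein lemma, $T_f$ is bounded.

Let $v_i=k_{b_{d_i}}$ and $u_i=A_{d_i}^*v_i=U_{b_{d_i}}W_{d_i}$. These are unit vectors in $A^2_\gamma$ that belong to $H^\infty$. We have $\inner{A_{d_i}u_i}{v_i}=1$, while $|\inner{A_{d_j}u_i}{v_i}|\le4^{-\max(i,j)}$ for $j\ne i$. Hence
\[
|\tf_f(u_i,v_i)|\ge\tfrac12,\qquad|\tf_{\tilde f}(u_i,v_i)|\ge i-C .
\]
Since $v_i\to0$ weakly, $T_f$ is not compact. The second inequality shows that $T_{\tilde f}$ is unbounded.

Finally, fix $c$ and sum the bounds for $\norm{A_{d_i}k_c}_2$. The terms covered by \eqref{eq:inside} are dominated by a geometric series with sum at most $C\log^{-n}(e/\delta_c)$. At most $C\log^2(e/\delta_c)$ terms are covered by \eqref{eq:outside}, and their sum obeys the same bound.
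\end{proof}

\section{The reproducing kernel thesis up to a logarithm}

\begin{proof}[Proof of Corollary~\ref{cor:rkt}]
Let $l(a)=\log(e+B(|f|)(a))$. The function $D(a)=\lfloor l(a)^{2+2\eps/n}\rfloor$ is admissible. Fix $a$, and put $m=D(a)+2$. By Lemma~\ref{lem:basic}(a), every $Q\in\mathcal P_m$ can be written as
\[
Q=\int_{\delta_w\ge1/m}Q'(w)\,\delta_w^{N/2}k_w\,d\lambda(w),\qquad\norm{Q'}_2\le C\norm Q_2 .
\]
The function $U_ak_w$ is a unimodular multiple of $k_{\varphi_a(w)}$, and $\lambda\{\delta\ge1/m\}\le Cm^n$. The Cauchy--Schwarz inequality therefore gives
\[
\tau_f(a,D(a))\le Cm^{n/2}\sup_{\rho(b,a)\le m}\norm{T_fk_b}_2 .
\]
Here $m^{n/2}\le Cl(a)^{n+\eps}$. If $\rho(b,a)\le m$, then \eqref{eq:harnack} gives $l(a)\le l(b)+N\log(4m)$, and so $l(a)\le Cl(b)$. Such points $b$ tend to the boundary uniformly as $|a|\to1$. Both assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

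\section{Concluding remarks}

\begin{remark}[The matrices are arbitrary]
The matrices \eqref{eq:matrix} have no special structure. By the Hahn--Banach theorem and the injectivity of the Berezin transform, Toeplitz operators with symbols in $C_c^\infty(\B)$ are dense in the compact operators on $A^2_\gamma$. So any given matrix is approximated by the matrix \eqref{eq:matrix} at $a=0$ of such a symbol $h$. The symbol $h\circ\varphi_a$ has the same matrix at $a$, and its $L^1$ norm tends to zero as $|a|\to1$. A test for general integrable symbols must therefore be able to estimate the norms of arbitrary finite matrices. Theorem~\ref{thm:main} says that nothing more is needed, and it bounds their size.
\end{remark}

\begin{remark}[Scope]
The proof of Theorem~\ref{thm:main} applies without change to finite complex measures on $\B$. Problems~1 and~3 of \cite{PTVproblems} also allow symbols that are only locally integrable or are distributions, and we do not treat these. We have proved sharpness only for $p=2$. Theorems~\ref{thm:main} and~\ref{thm:sharp} do not decide the endpoint $D(a)\asymp\log^2(e/\delta_a)$.
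\end{remark}

\end{document}
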